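# A triangular proof of the blow-up formula for Hilbert schemes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat S$ be the blow-up of a smooth projective surface $S$ at a point. Zhao proved that, in several cohomology theories, the Hilbert schemes of $\hat S$ are obtained from those of $S$ by tensoring with a bosonic Fock space, on which the Heisenberg algebra acts by geometric correspondences. We prove this with one dimension count and one unitriangular matrix. The isomorphism is explicit and already holds for integral Chow motives.

## 1. Introduction

We work over $\mathbb C$, and locally closed subsets carry the reduced structure. Let $\hat S\to S$ be the blow-up of a smooth projective surface at a point $o$, with exceptional curve $C$. Put
$$U=S\setminus\{o\}=\hat S\setminus C,\qquad X_n=\hat S^{[n]},\qquad Y_n=S^{[n]}.$$

For a partition $\lambda$ of $k\ge0$, let $L^\circ_\lambda\subset X_k$ be the set of subschemes whose cycle is $\sum\lambda_ix_i$ with distinct $x_i\in C$. Let $L_\lambda$ be its closure. For each $m\geq 0$, let $\Gamma_\lambda\subset Y_m\times X_{m+k}$ be the closure of
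$$\Gamma_\lambda^\circ=\{(\xi,\ \xi\sqcup\zeta):\ \xi\in U^{[m]},\ \zeta\in L_\lambda\}.$$
We omit $m$ from the notation, and write $\Delta$ for any diagonal.

**Theorem 1.** *Fix $n\ge 0$. There are integral cycles $\Gamma^\lambda$ of dimension $2n-|\lambda|$ on $X_n\times Y_{n-|\lambda|}$, for $|\lambda|\le n$, such that*
$$\sum_{|\lambda|\le n}\Gamma_\lambda\circ\Gamma^\lambda=\Delta,\qquad \Gamma^\lambda\circ\Gamma_\mu=\delta_{\lambda\mu}\,\Delta. \tag{1}$$
*Thus, with $\mathbb L$ the Lefschetz motive, the $\Gamma_\lambda$ give an isomorphism of integral Chow motives*
$$\bigoplus_{|\lambda|\le n}h(S^{[n-|\lambda|]})\otimes\mathbb L^{|\lambda|}\ \cong\ h(\hat S^{[n]}).$$

Let $B=\mathbb Q[y_1,y_2,\dots]$, with $\deg y_r=r$, be the Fock space. The operators $H_r=y_r$ and $H_{-r}=-r\,\partial/\partial y_r$, for $r>0$, satisfy the Heisenberg relations $[H_i,H_j]=i\delta_{i,-j}$. We regard $y_r$ as the $r$-th power sum. The monomial symmetric functions $M_\lambda$ then form a homogeneous basis of $B$.

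Theorem 1 formally implies Zhao's main theorem [Z, Theorems 1.1 and 6.3], in the following form.

**Theorem 2.** *Let $\mathbb H$ be one of the following: rational Chow groups, rational Grothendieck groups of coherent sheaves, rational singular cohomology, Hodge cohomology, or Hochschild homology. Then*
$$\Phi:\ \bigoplus_{m\ge0}\mathbb H(S^{[m]})\otimes_{\mathbb Q}B\longrightarrow\bigoplus_{n\ge0}\mathbb H(\hat S^{[n]}),\qquad x\otimes M_\lambda\mapsto(\Gamma_\lambda)_*x,$$
*is an isomorphism. Under $\Phi$, the operators $1\otimes H_i$ are induced by algebraic correspondences on $\hat S^{[n]}\times\hat S^{[n+i]}$ that do not depend on $\mathbb H$.*

*An element of $B$ of degree $k$ raises the number of points by $k$, Chow codimension by $k$, cohomological degree by $2k$, and Hodge bidegree by $(k,k)$. It preserves Hochschild degree.*

### Previous results

Zhao's proof uses the Nakajima–Yoshioka moduli spaces of perverse coherent sheaves [NY], Jiang's semiorthogonal decompositions for derived Grassmannians, virtual Riemann–Roch, and a boson–fermion correspondence. Jiang, Li and Zhao [JLZ] extend this approach to higher rank, with algebras defined over $\mathbb Z$. Koseki [K1, K2] proved a semiorthogonal decomposition of $D^b(\hat S^{[n]})$, which gives the additive statement for Grothendieck groups and Hochschild homology.

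In singular cohomology the result follows from the work of Göttsche [Gö], Grojnowski [Gr] and Nakajima [N1].

The shortest earlier route to all of Theorem 2 that I know combines $h(\hat S)=h(S)\oplus\mathbb L$ with de Cataldo and Migliorini's computation of the rational motive of a Hilbert scheme [CM1]. The difficulty then lies in that computation. Its injectivity half uses the Ellingsrud–Strømme intersection numbers. Its surjectivity half uses cell decompositions of punctual Hilbert schemes and an analysis of every Hilbert–Chow stratum. A second proof [CM2] uses the decomposition theorem.

### What is new

The contribution is a direct proof that the explicit correspondence $(\Gamma_\lambda)$ is invertible over $\mathbb Z$. Composition with it has a unitriangular matrix, which gives injectivity and surjectivity at once. The proof needs no intersection numbers, Betti numbers, cell decompositions, decomposition theorem or auxiliary moduli spaces.

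Besides the standard formalism of correspondences, Theorems 1 and 2 use two classical facts.

* **Fogarty [Fo].** The Hilbert scheme of $n$ points on a smooth projective surface is a smooth projective variety of dimension $2n$. Taking the cycle of a subscheme defines a morphism to the symmetric product.
* **Briançon [Br].** For $r\ge1$, the subschemes of length $r$ supported at a given point of a smooth surface form an irreducible variety of dimension $r-1$.

The varieties $L_\lambda$ and their relation to $M_\lambda$ are due to Grojnowski and Nakajima. Composing top-dimensional cycles on a fibre product, and arguing by triangularity, are ideas familiar from Springer theory [CG]. Such cycles are also used in [CM1, CM2].

The proofs occupy §§2–4. Section 5 is a complement on which they do not depend. It makes $\Gamma^\lambda$ explicit and identifies our Heisenberg correspondences with the Nakajima–Grojnowski correspondences of $C$. I do not compare them with the particular correspondences constructed in [Z].

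## 2. The dimension count

Let $E_k\subset X_k$ be the closed set of subschemes supported on $C$.

**Lemma 3.** *The $L_\lambda$ with $|\lambda|=k$ are the distinct irreducible components of $E_k$. Each has dimension $k$.*

*Proof.* The set $L^\circ_{(r)}$ is projective over $C$, with irreducible fibres of dimension $r-1$. Hence it is irreducible of dimension $r$. Disjoint union maps a nonempty open subset of $\prod_iL^\circ_{(\lambda_i)}$ onto $L^\circ_\lambda$ with finite fibres. So the $L_\lambda^\circ$ are irreducible constructible sets of dimension $k$, and they partition $E_k$. ∎

On the open set $D\subset U^{[m]}\times X_k$ of disjoint pairs, the morphism
$$\sigma:D\to X_{m+k},\qquad(\xi,\zeta)\mapsto\xi\sqcup\zeta,$$
is étale, because a deformation of a disjoint union is a pair of deformations. Over the subschemes having length exactly $m$ on $U$, it is bijective. It therefore restricts to an isomorphism
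$$U^{[m]}\times E_k\ \cong\ \{\eta\in X_{m+k}:\operatorname{length}(\eta|_U)=m\}. \tag{2}$$

Let $V\in\{X_a,Y_a\}$ and $W\in\{X_b,Y_b\}$. Define
$$R(V,W)=\{(\xi,\eta)\in V\times W:\ \xi|_U\text{ and }\eta|_U\text{ have the same cycle}\}.$$
This set is closed. Indeed, for $d\ge a,b$ it is the fibre product of the morphisms $V\to S^{(d)}\leftarrow W$ that push the cycle to $S$ and add the required multiple of $o$.

Call the common length of $\xi|_U$ and $\eta|_U$ the *level* of $(\xi,\eta)$. Having level at least $m$ is an open condition. Write $R_m(V,W)$ for the locus of level exactly $m$.

**Lemma 4.** *We have $\dim R_m(V,W)\le a+b$. The inequality is strict if $W=Y_b$ and $m<b$.*

*Proof.* Consider pairs in $U^{[m]}\times U^{[m]}$ with a common cycle supported at exactly $s$ points. By Briançon's theorem they form a set of dimension $2s+2(m-s)=2m$.

A point of $R_m(V,W)$ consists of such a pair, for some $s$, and two subschemes of lengths $a-m$ and $b-m$ supported on $C$ or at $o$. By Lemma 3 and Briançon's theorem, these contribute at most $a-m$ and $b-m$ to the dimension. If $W=Y_b$ and $m<b$, the second contributes only $b-m-1$. ∎

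Set
$$\operatorname{Hom}(V,W)=\mathrm{CH}_{a+b}\big(R(V,W)\big).$$
By Lemma 4 there are no rational equivalences in this dimension. So **$\operatorname{Hom}(V,W)$ is a free abelian group, with basis the closures of the $(a+b)$-dimensional components of the sets $R_m(V,W)$.** In particular, each basis element has a level $m$.

These groups form a category. For $\alpha\in\operatorname{Hom}(V,W)$ and $\beta\in\operatorname{Hom}(W,W')$, with $\dim W'=2c$, put
$$\beta\circ\alpha=\mathrm{pr}_{13*}\big((\alpha\times W')\cdot(V\times\beta)\big).$$
Here we use the refined intersection product, which is a class on the intersection of the supports [Fu, §8.1]. The composite is supported on $R(V,W')$, since equality of cycles is transitive. Its dimension is $(a+b)+(b+c)-2b=a+c$.

This is the usual composition of correspondences, with supports remembered [Fu, §16.1 and Remark 16.1]. It is associative, has the diagonals as identities, and commutes with restriction to open subsets of $V$ or $W'$.

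Since $\dim\Gamma_\lambda=2m+|\lambda|$, we have $\Gamma_\lambda\in\operatorname{Hom}(Y_m,X_{m+|\lambda|})$.

## 3. Proof of Theorem 1

We show that, for every $a$ and every $V\in\{X_a,Y_a\}$, the map
$$\bigoplus_{|\lambda|\le n}\operatorname{Hom}(V,Y_{n-|\lambda|})\longrightarrow\operatorname{Hom}(V,X_n),\qquad(\alpha_\lambda)\mapsto\sum_\lambda\Gamma_\lambda\circ\alpha_\lambda, \tag{3}$$
is bijective.

**Step 1: the two sides have matching bases.** By the strict inequality in Lemma 4, a basis of $\operatorname{Hom}(V,Y_m)$ consists of the closures $\overline T$ of the $(a+m)$-dimensional components $T$ of
$$R_m(V,Y_m)=R(V,Y_m)\cap(V\times U^{[m]}).$$
On the other hand, for $m\le n$, (2) gives
$$R_m(V,X_n)\cong R_m(V,Y_m)\times E_{n-m}.$$
By Lemma 3, the basis elements of level $m$ in $\operatorname{Hom}(V,X_n)$ are therefore the $\overline{T\times L_\lambda}$, with $T$ as above and $|\lambda|=n-m$. Both sides of (3) thus have bases indexed by the same finite set of pairs $(T,\lambda)$.

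**Step 2: the matrix is unitriangular.** We claim that, with $m=n-|\lambda|$,
$$\Gamma_\lambda\circ\overline T=\overline{T\times L_\lambda}+(\text{a combination of basis elements of level}<m). \tag{4}$$
Let $O\subset X_n$ be the open set of subschemes having length at least $m$ on $U$. Restriction to $V\times O$ discards exactly the basis elements of level less than $m$. So it suffices to compute there.

A point of $R(Y_m,X_n)$ lying over $O$ has level exactly $m$. By (2), $\Gamma_\lambda^\circ$ is closed in $R_m(Y_m,X_n)$. Taking the closure therefore adds nothing over $O$:
$$\Gamma_\lambda\cap(Y_m\times O)=\Gamma_\lambda^\circ\cong U^{[m]}\times L_\lambda. \tag{5}$$

This variety is flat over $Y_m$, since the map is a projection followed by an open immersion. Hence $(\overline T\times O)\cdot(V\times\Gamma_\lambda^\circ)$ is the flat pull-back of $\overline T$ along
$$V\times U^{[m]}\times L_\lambda\longrightarrow V\times Y_m$$
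[Fu, Propositions 8.1.1 and 8.1.2(a)]. That pull-back is $T\times L_\lambda$, with multiplicity one. By (2), $\mathrm{pr}_{13}$ embeds it in $V\times O$. This proves (4).

When the bases are ordered by level, the matrix of (3) is triangular with ones on the diagonal. So (3) is bijective.

**Step 3: Yoneda's argument.** Surjectivity of (3) for $V=X_n$ gives elements $\Gamma^\lambda\in\operatorname{Hom}(X_n,Y_{n-|\lambda|})$ with $\sum_\lambda\Gamma_\lambda\circ\Gamma^\lambda=\Delta$. Composing with $\Gamma_\mu$ gives
$$\sum_\lambda\Gamma_\lambda\circ(\Gamma^\lambda\circ\Gamma_\mu)=\Gamma_\mu .$$
Injectivity of (3) for $V=Y_{n-|\mu|}$ now gives $\Gamma^\lambda\circ\Gamma_\mu=\delta_{\lambda\mu}\Delta$.

Thus (1) holds in our category. Forgetting supports, it holds for ordinary Chow correspondences. ∎

## 4. Proof of Theorem 2

Rational Chow correspondences between smooth projective varieties act on each of the five theories, compatibly with composition and identities.

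* On Chow groups they act in the usual way. On singular and Hodge cohomology they act through their cycle classes.
* On $K_0(-)_{\mathbb Q}$ they act through the isomorphism $v=\operatorname{ch}(-)\sqrt{\operatorname{td}}:K_0(-)_{\mathbb Q}\to\mathrm{CH}^*(-)_{\mathbb Q}$. By Grothendieck–Riemann–Roch, a cycle $\alpha$ acts as the $K$-theoretic correspondence with kernel $v^{-1}(\alpha)$.
* On Hochschild homology they act through the Hochschild–Kostant–Rosenberg isomorphism $HH_j\cong\bigoplus_{p-q=j}H^q(\Omega^p)$, twisted by $\sqrt{\operatorname{td}}$. This too is the action of the kernel $v^{-1}(\alpha)$ [MS, Theorem 1.2].

By (1), the map $z\mapsto\sum_\lambda(\Gamma^\lambda)_*z\otimes M_\lambda$ is inverse to $\Phi$.

The cycle $\Gamma_\lambda$ has codimension $\dim Y_m+|\lambda|$ in $Y_m\times X_{m+|\lambda|}$. This gives all the assertions about degrees.

Finally, write $H_iM_\lambda=\sum_\mu c^i_{\mu\lambda}M_\mu$, where $|\mu|=|\lambda|+i$. Define the algebraic cycle
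$$Z_i=\sum_{|\lambda|\le n}\ \sum_\mu c^i_{\mu\lambda}\ \Gamma_\mu\circ\Gamma^\lambda\ \in\ \operatorname{Hom}(X_n,X_{n+i})_{\mathbb Q},$$
which is zero if $n+i<0$. By (1),
$$Z_i\circ\Gamma_\lambda=\sum_\mu c^i_{\mu\lambda}\Gamma_\mu. \tag{6}$$
Therefore $(Z_i)_*\circ\Phi=\Phi\circ(1\otimes H_i)$ in every theory. ∎

By (1) and (6), the relations $[Z_i,Z_j]=i\delta_{i,-j}\Delta$ even hold as equalities of cycles.

## 5. Complement: explicit form of the correspondences

Write ${}^t\alpha$ for the transpose of a correspondence. For partitions $\lambda,\mu$ of $k$, let $g_{\lambda\mu}$ be the intersection number of $L_\lambda$ and $L_\mu$ in $X_k$.

For $r>0$, let $P_r\in\operatorname{Hom}(X_n,X_{n+r})$ be the sum of the $(2n+r)$-dimensional components of
$$\{(\xi,\eta):\ \xi\subset\eta,\ \ I_\xi/I_\eta\text{ is supported at a single point of }C\}.$$
This is the Nakajima–Grojnowski correspondence attached to $C$.

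**Proposition 5.**

*(a) For each $k$, the matrix $g$ is invertible over $\mathbb Z$, and*
$$\Gamma^\lambda=\sum_{|\mu|=|\lambda|}(g^{-1})_{\lambda\mu}\ {}^t\Gamma_\mu .$$

*(b) For $r>0$, we have $Z_r=P_r$ and $Z_{-r}=(-1)^{r-1}\,{}^tP_r$.*

Part (a) expresses each $Z_i$ through the subvarieties $\Gamma_\lambda$ and their transposes. The unimodularity of $g$ was known as a consequence of the Heisenberg relations [N2, QW]; here it follows from Theorem 1.

Only part (b) uses an additional result [N1, Theorems 8.13 and 9.14; see also N2, §§3–4]:

> **(N)** The linear map $B\to\bigoplus_kH^*(X_k,\mathbb Q)$, $M_\lambda\mapsto[L_\lambda]$, intertwines $y_r$ with $P_r$, and $(-1)^{r-1}r\,(C\cdot C)\,\partial/\partial y_r$ with ${}^tP_r$.

*Proof.* By Lemma 4 and symmetry, an element of $\operatorname{Hom}(Y_m,W)$ is determined by its restriction to $U^{[m]}\times W$. For the same reason, $\operatorname{Hom}(Y_m,Y_{m'})=0$ when $m\ne m'$.

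Let $|\lambda|=|\mu|=k$. Let $\beta$ be one of ${}^t\Gamma_\lambda$, $P_r$, ${}^tP_r$, with source $X_{m+k}$. Let $\beta_0$ be the correspondence of the same name with source $X_k$. The pull-back of $\beta$ along the étale map $\sigma\times\mathrm{id}$ is the reduced cycle
$$\{(\xi,\zeta,\ \xi\sqcup\zeta'):\ (\xi,\zeta)\in D,\ (\zeta,\zeta')\in\beta_0\}.$$
For ${}^t\Gamma_\lambda$ this follows from (5), since $\sigma(D)\subset O$; in this case $\zeta'$ is empty. For $P_r$ and ${}^tP_r$ it holds because they change a subscheme only along $C$.

Over $U^{[m]}$, the cycle $\Gamma_\mu$ is the isomorphic image of $U^{[m]}\times L_\mu\subset D$. By the projection formula, $\beta\circ\Gamma_\mu$ is computed there by intersecting in the variable $\zeta$, with $\xi$ as a parameter. The result is the image of $U^{[m]}\times(\beta_0\circ L_\mu)$ under $(\xi,\zeta')\mapsto(\xi,\xi\sqcup\zeta')$. Hence
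$${}^t\Gamma_\lambda\circ\Gamma_\mu=g_{\lambda\mu}\Delta, \tag{7}$$
and, for $\beta=P_r$ or ${}^tP_r$,
$$\beta_0\circ L_\mu=\sum_\nu a_\nu L_\nu\quad\Longrightarrow\quad\beta\circ\Gamma_\mu=\sum_\nu a_\nu\Gamma_\nu. \tag{8}$$

(a) Compose the first identity of (1) with ${}^t\Gamma_\lambda$. Using (7) and the vanishing of $\operatorname{Hom}(Y_m,Y_{m'})$ for $m\ne m'$, we get
$${}^t\Gamma_\lambda=\sum_{|\mu|=k}g_{\lambda\mu}\Gamma^\mu .$$
For $n=k$, the cycles ${}^t\Gamma_\lambda=L_\lambda$ form a $\mathbb Z$-basis of $\operatorname{Hom}(X_k,Y_0)$. Expanding the $\Gamma^\mu$ in this basis gives an integral inverse of $g$. The formula for $\Gamma^\lambda$ then follows for every $n$.

(b) By (a), the $L_\lambda$ are linearly independent in cohomology. So the identities in (N) already hold in $\bigoplus_k\operatorname{Hom}(Y_0,X_k)_{\mathbb Q}$. Since $C\cdot C=-1$, equations (6) and (8) give
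$$P_r\circ\Gamma_\mu=Z_r\circ\Gamma_\mu,\qquad(-1)^{r-1}\,{}^tP_r\circ\Gamma_\mu=Z_{-r}\circ\Gamma_\mu$$
for all $\mu$. Compose with $\Gamma^\mu$, sum over $\mu$, and apply (1). ∎
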